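\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{condition}[thm]{Condition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

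\begin{document}

\title{\textbf{A short proof of operator error estimates\\
for higher-order Schr\"odinger-type equations\\ with periodic coefficients}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $L_2(\R^d;\CC^n)$, let $A_\eps=b(\bD)^*g(\bx/\eps)b(\bD)$ be a strongly elliptic
operator of order $2p$, $p\ge2$, with bounded measurable periodic coefficients, and let
$A^0$ be its effective operator. Suslina proved that the $(H^{2p+1}\to L_2)$-norm of
$e^{-i\tau A_\eps}-e^{-i\tau A^0}$ is at most $C(1+|\tau|)\eps$, and that its
$(H^{2p+2}\to L_2)$-norm is at most $C(1+|\tau|)\eps^2$ if a certain explicit matrix
vanishes. We give one short self-contained proof of both estimates, under the same
assumptions. It uses a single cell problem depending on the quasimomentum, Taylor's
formula, and Duhamel's formula. It requires no information about Bloch eigenvalues or
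spectral projections, and no elliptic homogenization estimates.

\medskip\noindent\textbf{Mathematics Subject Classification 2020.} Primary 35B27.

\smallskip\noindent\textbf{Keywords.} Homogenization, operator error estimates,
Schr\"odinger-type equations, Schur complement.
\end{abstract}

\section*{Introduction}

This note deals with the rate of convergence in homogenization of periodic differential
operators (DOs). General background can be found in the monographs \cite{BeLP,ZhKO}.

\subsection{Operator error estimates}

Let $A_\eps=b(\bD)^*g(\bx/\eps)b(\bD)$, $\eps>0$, where the matrix $g$ is periodic, bounded,
and uniformly positive, and $b(\bD)$ is a homogeneous DO of order $p$ with injective symbol.
Let $A^0=b(\bD)^*g^0b(\bD)$ be the effective operator.

For $p=1$, Birman and Suslina showed that the resolvents of $A_\eps$ and $A^0$ differ by
$O(\eps)$ in the operator norm \cite{BSu1}, and that the unitary groups differ by
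$O((1+|\tau|)\eps)$ in the $(H^3\to L_2)$-norm \cite{BSu2}. The sharpness of the latter bound
and its possible improvements are the subject of \cite{Su1,D}. Meshkova \cite{M} found a short
derivation of this bound which takes the approximation of the resolvent with a corrector as
its input.

For $p\ge2$, the resolvent was treated by Veniaminov \cite{Ven} and by Kukushkin and Suslina
\cite{KuSu}, and the unitary group by Suslina \cite{Su2}. The proof in \cite{Su2} is the only
one for this case that we know. It rests on threshold approximations for the spectral
projection of a polynomial operator pencil and for the corresponding part of the pencil
\cite[Propositions 1.4 and 1.5]{Su2}. These carry most of the difficulty and are imported from
\cite{Ven,KuSu,SlSu}.

\subsection{Main results}

We reprove the main results of \cite{Su2}, namely Theorems 5.1 and 5.3 there. The first is
\begin{equation}\label{main1}
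\bigl\|e^{-i\tau A_\eps}-e^{-i\tau A^0}\bigr\|_{H^{2p+1}(\R^d)\to L_2(\R^d)}
\le C(1+|\tau|)\eps,\qquad \tau\in\R,\ \eps>0.
\end{equation}
The second says that if the matrix $G(\bth)$ in \eqref{G} vanishes identically, then
\begin{equation}\label{main2}
\bigl\|e^{-i\tau A_\eps}-e^{-i\tau A^0}\bigr\|_{H^{2p+2}(\R^d)\to L_2(\R^d)}
\le C(1+|\tau|)\eps^2,\qquad \tau\in\R,\ \eps>0.
\end{equation}
The hypotheses and the dependence of the constants are as in \cite{Su2}. We also recover
the intermediate estimates, the sufficient conditions for $G\equiv0$, and the application to
the Cauchy problem given there. Our contribution is the proof.

\subsection{Method}

As in \cite{BSu1,Su2}, scaling and the Gelfand transformation lead to the operators
$A(\bk)=b(\bD+\bk)^*g(\bx)b(\bD+\bk)$ on the periodicity cell. From this point we proceed
differently. We solve the usual cell problem with $\bD+\bk$ in place of $\bD$, keeping the
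unknown and the test functions of mean zero. This gives a corrector $\Lambda_\bk$ and an
effective matrix $g_\bk$ which satisfy the exact identity
\begin{equation}\label{key0}
A(\bk)\bigl(\bc+\Lambda_\bk b(\bk)\bc\bigr)=b(\bk)^*g_\bk b(\bk)\bc,\qquad \bc\in\CC^n.
\end{equation}
The cell problem is uniformly coercive near $\bk=0$, so $\Lambda_\bk$ and $g_\bk$ are smooth
in $\bk$. By \eqref{key0}, the map $I+\Lambda_\bk b(\bk)$ intertwines $A(\bk)$ with the symbol
of $A^0$ up to the error $b(\bk)^*(g_\bk-g^0)b(\bk)+O(|\bk|^{3p})$. Duhamel's formula then gives
\eqref{main1}. The matrix $G$ comes from the linear Taylor term of $g_\bk$, and $3p\ge2p+2$, so
the same computation gives \eqref{main2}. Thus the separation of the lowest eigenvalues, their
analytic branches, and both threshold approximations are not needed.

The tools have a history. The matrix on the right of \eqref{key0} is the Schur complement of
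$A(\bk)$ on the constants. For second order elliptic equations, this description of
homogenization goes back to Conlon and Naddaf and to Sigal, and was used by Bourgain \cite{Bo};
see \cite[Section 2.2]{DLP} for an account. Its analyticity in the periodic second order case
is proved in \cite[Theorem 3.1]{DGL}. Cooper and Waurick \cite{CW} used a fiber-dependent
effective matrix to prove resolvent estimates for second order systems. Inserting a corrected
solution into Duhamel's formula is a classical device; compare the approximate Bloch waves of
Benoit and Gloria \cite{BG} and the Trotter--Kato argument of \cite{M}. The differentiation in
our Proposition \ref{duhamel} is the one used in \cite[Proposition 1.6]{Su2}, where it is
applied to a spectral projection. Our observation is that \eqref{key0} can replace the whole
spectral analysis in the proof of \eqref{main1} and \eqref{main2}.

\subsection{Plan of the paper}

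Section 1 records the form of Duhamel's formula that we need. Section 2 contains the
definitions. The core of the proof is Section 3, which treats $A(\bk)$. In Section 4 we
integrate over $\bk$, and in Section 5 we rescale and obtain the homogenization results.

\subsection{Notation}

We write $\bD=-i\nabla$. The symbols $\langle\cdot,\cdot\rangle$ and $|\cdot|$ refer to the
Euclidean structure; for a matrix, $|\cdot|$ is the operator norm. The unitary Fourier transform
of $\bu$ is $\widehat\bu$, and
$\|\bu\|_{H^s(\R^d)}=\|(1+|\bD|^2)^{s/2}\bu\|_{L_2(\R^d)}$. The cell $\Omega$ carries the
\emph{normalized} measure $|\Omega|^{-1}d\bx$, and $(\cdot,\cdot)$ is the inner product of
$L_2(\Omega)$. Vectors are identified, isometrically, with constant functions on $\Omega$, and
$Pf$ is the mean value of $f$ over $\Omega$. The letter $C$ stands for constants depending only
on $d$, $p$, $\|g\|_{L_\infty}$, $\|g^{-1}\|_{L_\infty}$, and the numbers $\alpha_0$, $\alpha_1$,
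$r_0$ introduced in Section 2.

\section{An abstract estimate}

\begin{proposition}\label{duhamel}
Let $\mathcal A$ be a selfadjoint operator in a Hilbert space $\mathfrak H$, and let $S$ be a
selfadjoint operator in a finite-dimensional subspace $\mathfrak N\subset\mathfrak H$. Let
$W:\mathfrak N\to\mathfrak H$ be a linear map such that
$(I+W)\mathfrak N\subset\operatorname{Dom}\mathcal A$. Put
$R=\mathcal A(I+W)-(I+W)S$. Then
$$
\|e^{-i\tau\mathcal A}c-e^{-i\tau S}c\|\le\bigl(2\|W\|+|\tau|\,\|R\|\bigr)\|c\|,
\qquad c\in\mathfrak N,\ \tau\in\R.
$$
\end{proposition}

\begin{proof}
The function $\rho\mapsto e^{i\rho\mathcal A}(I+W)e^{-i\rho S}c$ has the derivative
$ie^{i\rho\mathcal A}Re^{-i\rho S}c$. Integrating from $0$ to $\tau$ and applying
$e^{-i\tau\mathcal A}$, we get
$$
\|(I+W)e^{-i\tau S}c-e^{-i\tau\mathcal A}(I+W)c\|\le|\tau|\,\|R\|\,\|c\|.
$$
Each of the two terms containing $W$ has norm at most $\|W\|\,\|c\|$.
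\end{proof}

\section{Periodic operators of order $2p$}

\subsection{The operators $A$ and $A(\bk)$}

Let $\Gamma\subset\R^d$ be a lattice with cell $\Omega$. Let $\widetilde\Gamma$ be the dual
lattice, so that the functions $e^{i\langle\bq,\bx\rangle}$, $\bq\in\widetilde\Gamma$, form an
orthonormal basis of $L_2(\Omega)$. Put
$$
\widetilde\Omega=\{\bk\in\R^d:\ |\bk|<|\bk-\bq|\ \text{for all}\ 0\ne\bq\in\widetilde\Gamma\},
\qquad 2r_0=\min_{0\ne\bq\in\widetilde\Gamma}|\bq|.
$$
The Brillouin zone $\widetilde\Omega$ contains the ball $|\bk|<r_0$, and its translates by
$\widetilde\Gamma$ tile $\R^d$ up to a null set. The periodic Sobolev space is denoted by
$\widetilde H^p(\Omega;\CC^n)$.

Let $g(\bx)>0$ be a $\Gamma$-periodic Hermitian $(m\times m)$-matrix with
$g,g^{-1}\in L_\infty$. Let $p\ge2$ and $b(\bxi)=\sum_{|\beta|=p}b_\beta\bxi^\beta$, with constant
complex $(m\times n)$-matrices $b_\beta$, $m\ge n$. We assume that $b(\bxi)$ has rank $n$ for
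$0\ne\bxi\in\R^d$, that is,
\begin{equation}\label{symbol}
\alpha_0|\bxi|^{2p}\mathbf 1_n\le b(\bxi)^*b(\bxi)\le\alpha_1|\bxi|^{2p}\mathbf 1_n,
\qquad \bxi\in\R^d,
\end{equation}
for some $0<\alpha_0\le\alpha_1<\infty$. Since all norms on scalar homogeneous polynomials of
degree $p$ are equivalent, \eqref{symbol} implies $|b_\beta|\le C$.

The selfadjoint operator $A=b(\bD)^*g(\bx)b(\bD)$ in $L_2(\R^d;\CC^n)$ is defined by the form
$(g\,b(\bD)\bu,b(\bD)\bv)_{L_2(\R^d)}$ on $H^p(\R^d;\CC^n)$. The selfadjoint operator $A(\bk)$ in
$L_2(\Omega;\CC^n)$ is defined by the form
$$
\mathfrak a(\bk)[\bu,\bv]=\bigl(g\,b(\bD+\bk)\bu,\,b(\bD+\bk)\bv\bigr),
\qquad \bu,\bv\in\widetilde H^p(\Omega;\CC^n).
$$
Both forms are nonnegative, and they are closed by \eqref{symbol} and Plancherel's theorem.

\subsection{The Gelfand transformation}

We recall the standard Floquet--Bloch decomposition; see, e.g., \cite[Chapter 2]{BSu1}. Put
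\begin{equation}\label{gelfand}
(\mathcal U\bu)(\bk,\bx)=\sum_{\bq\in\widetilde\Gamma}\widehat\bu(\bk+\bq)
e^{i\langle\bq,\bx\rangle},\qquad \bk\in\widetilde\Omega,\ \bx\in\Omega.
\end{equation}
By Plancherel's theorem, $\mathcal U$ is unitary from $L_2(\R^d)$ onto
$L_2(\widetilde\Omega;L_2(\Omega))$. It maps $H^p(\R^d)$ onto
$L_2(\widetilde\Omega;\widetilde H^p(\Omega))$ and transforms $\bD$ into $\bD+\bk$. By Poisson
summation, \eqref{gelfand} is a constant multiple of
$\sum_{\mathbf a\in\Gamma}e^{-i\langle\bk,\bx+\mathbf a\rangle}\bu(\bx+\mathbf a)$, so $\mathcal U$
commutes with multiplication by $g$. Hence the form of $A$ is the integral of the forms
$\mathfrak a(\bk)$, the operator $\mathcal UA\mathcal U^{-1}$ is the direct integral of the
operators $A(\bk)$, and
\begin{equation}\label{direct}
(\mathcal Ue^{-i\tau A}\bu)(\bk,\cdot)=e^{-i\tau A(\bk)}(\mathcal U\bu)(\bk,\cdot)
\quad\text{for a.e. }\bk\in\widetilde\Omega.
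\end{equation}

\subsection{The effective operator and the matrix $G(\bth)$}

The following definitions are those of \cite[Section 3]{Su2}. Let the $(n\times m)$-matrix
$\Lambda\in\widetilde H^p(\Omega)$ be the weak solution of the cell problem
\begin{equation}\label{cell0}
b(\bD)^*g\,\bigl(b(\bD)\Lambda+\mathbf 1_m\bigr)=0,\qquad P\Lambda=0.
\end{equation}
Put $\widetilde g=g\,(b(\bD)\Lambda+\mathbf 1_m)$ and $g^0=P\widetilde g$. (Unique solvability of
\eqref{cell0} and positivity of $g^0$ are checked in Subsection \ref{sec_cell}.) The
\emph{effective operator} $A^0=b(\bD)^*g^0b(\bD)$, with domain $H^{2p}(\R^d;\CC^n)$, is the
Fourier multiplier with the symbol
$$
S(\bk)=b(\bk)^*g^0b(\bk).
$$
For $\bth\in\mathbb S^{d-1}$, let $B_1(\bth;\bD)=\frac{d}{dt}b(\bD+t\bth)\big|_{t=0}$ and
\begin{equation}\label{G}
g^{(1)}(\bth)=P\bigl(\widetilde g^{\,*}B_1(\bth;\bD)\Lambda
+(B_1(\bth;\bD)\Lambda)^*\widetilde g\bigr),\qquad
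G(\bth)=b(\bth)^*g^{(1)}(\bth)b(\bth).
\end{equation}
(In \cite{Su2}, the symbol $G(\bth)$ denotes this matrix composed with $P$.) To treat
\eqref{main1} and \eqref{main2} together, we introduce an exponent $j$.

\begin{condition}\label{cond}
Either $j=1$, or $j=2$ and $G(\bth)=0$ for all $\bth\in\mathbb S^{d-1}$.
\end{condition}

\section{Application of the abstract estimate to $A(\bk)$}

Throughout this section, $|\bk|\le r_0$.

\subsection{The cell problem with a quasimomentum}\label{sec_cell}

Let $V=\{\bw\in\widetilde H^p(\Omega;\CC^n):P\bw=0\}$, with the Hilbert norm given in terms of
Fourier coefficients by $\|\bw\|_V^2=\sum_{\bq\ne0}|\bq|^{2p}|\widehat\bw_\bq|^2$. Then
$\|\bw\|_{L_2(\Omega)}\le(2r_0)^{-p}\|\bw\|_V$. Consider
$$
B(\bk)=b(\bD+\bk):\ V\to L_2(\Omega;\CC^m).
$$
This is a polynomial in $\bk$ whose coefficients are bounded operators of norm at most $C$. All
functions in its range have mean zero. For $0\ne\bq\in\widetilde\Gamma$ we have
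$|\bq+\bk|\ge|\bq|/2$. Therefore, by \eqref{symbol}, the bounded selfadjoint operator
$L(\bk)=B(\bk)^*gB(\bk)$ in $V$ satisfies
\begin{equation}\label{coercive}
L(\bk)\ge4^{-p}\alpha_0\|g^{-1}\|_{L_\infty}^{-1}I.
\end{equation}
Define linear maps $\Lambda_\bk:\CC^m\to V$, $E_\bk:\CC^m\to L_2(\Omega;\CC^m)$, and
$g_\bk:\CC^m\to\CC^m$ by
\begin{equation}\label{defs}
\Lambda_\bk\bz=-L(\bk)^{-1}B(\bk)^*g\bz,\qquad
E_\bk\bz=\bz+B(\bk)\Lambda_\bk\bz,\qquad
g_\bk\bz=P(gE_\bk\bz).
\end{equation}
In other words, $\Lambda_\bk\bz$ is the unique element of $V$ for which
\begin{equation}\label{cell}
(gE_\bk\bz,\,B(\bk)\bw)=0\quad\text{for all }\bw\in V.
\end{equation}
Since $b(\bD)$ annihilates constants, for $\bk=0$ this is the weak form of \eqref{cell0}. Thus
$\Lambda_0=\Lambda$, $gE_0=\widetilde g$, and $g_0=g^0$. Taking $\bw=\Lambda_\bk\bz$ in
\eqref{cell}, we obtain
\begin{equation}\label{energy}
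\langle g_\bk\bz,\bz\rangle=(gE_\bk\bz,\bz)=(gE_\bk\bz,E_\bk\bz).
\end{equation}
As $PE_\bk\bz=\bz$, the matrix $g_\bk$ is Hermitian and positive definite.

\begin{proposition}\label{identity}
For $\bc\in\CC^n$, the function $\bu=\bc+\Lambda_\bk b(\bk)\bc$ belongs to
$\operatorname{Dom}A(\bk)$, and $A(\bk)\bu=b(\bk)^*g_\bk b(\bk)\bc$.
\end{proposition}

\begin{proof}
Put $\bz=b(\bk)\bc$, so that $b(\bD+\bk)\bu=E_\bk\bz$. Any $\bv\in\widetilde H^p(\Omega;\CC^n)$ can
be written as $P\bv+\bw$ with $\bw\in V$. By \eqref{cell},
$$
\mathfrak a(\bk)[\bu,\bv]=\bigl(gE_\bk\bz,\ b(\bk)P\bv+B(\bk)\bw\bigr)
=\langle g_\bk\bz,\,b(\bk)P\bv\rangle=\bigl(b(\bk)^*g_\bk\bz,\,\bv\bigr).
$$
By the definition of the operator associated with a form, this is the assertion.
\end{proof}

\begin{proposition}\label{taylor}
We have $\|\Lambda_\bk\|_{\CC^m\to L_2(\Omega)}\le C$. Under Condition \emph{\ref{cond}},
\begin{equation}\label{symbol_error}
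\bigl|b(\bk)^*g_\bk b(\bk)-S(\bk)\bigr|\le C|\bk|^{2p+j}.
\end{equation}
\end{proposition}

\begin{proof}
The operator $L(\bk)$ is a polynomial in $\bk$, and $\|L(\bk)^{-1}\|\le C$ by \eqref{coercive}.
The rule $\partial(L^{-1})=-L^{-1}(\partial L)L^{-1}$ shows that the three maps \eqref{defs} are
smooth in $\bk$, and that they and their derivatives of orders one and two have norms at most
$C$. In particular, the first assertion holds.

Put $\bk=t\bth$, $\bth\in\mathbb S^{d-1}$, and let a dot denote $d/dt$ at $t=0$. Then
$\dot E=B_1(\bth;\bD)\Lambda+B(0)\dot\Lambda$. Differentiate \eqref{energy}. The term containing
$\dot\Lambda$ vanishes by \eqref{cell}, so
$$
\langle\dot g\bz,\bz\rangle=2\operatorname{Re}\,(gE_0\bz,\dot E\bz)
=2\operatorname{Re}\,\bigl(\widetilde g\bz,B_1(\bth;\bD)\Lambda\bz\bigr)
=\langle g^{(1)}(\bth)\bz,\bz\rangle,\qquad\bz\in\CC^m.
$$
Hence
\begin{equation}\label{derivative}
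\frac{d}{dt}g_{t\bth}\Big|_{t=0}=g^{(1)}(\bth),
\end{equation}
and in particular $|G(\bth)|\le C$. By Taylor's formula,
$|g_\bk-g^0-tg^{(1)}(\bth)|\le Ct^2$. Multiplying by $b(\bk)^*$ on the left and by
$b(\bk)=t^pb(\bth)$ on the right, we find
$$
\bigl|b(\bk)^*g_\bk b(\bk)-S(\bk)-t^{2p+1}G(\bth)\bigr|\le Ct^{2p+2},\qquad 0\le t\le r_0.
$$
This gives \eqref{symbol_error} in both cases of Condition \ref{cond}.
\end{proof}

\subsection{Approximation for $e^{-i\tau A(\bk)}$}

\begin{thm}\label{fiber}
Under Condition \emph{\ref{cond}}, for $|\bk|\le r_0$, $\tau\in\R$, and $\bc\in\CC^n$ we have
$$
\bigl\|e^{-i\tau A(\bk)}\bc-e^{-i\tau S(\bk)}\bc\bigr\|_{L_2(\Omega)}
\le C\bigl(|\bk|^j+|\tau|\,|\bk|^{2p+j}\bigr)|\bc|.
$$
\end{thm}

\begin{proof}
Apply Proposition \ref{duhamel} with $\mathcal A=A(\bk)$, $\mathfrak N=\CC^n$, $S=S(\bk)$, and
$W=\Lambda_\bk b(\bk)$. By Proposition \ref{identity}, the domain condition holds and
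$$
R=\bigl(b(\bk)^*g_\bk b(\bk)-S(\bk)\bigr)-WS(\bk).
$$
Proposition \ref{taylor} and the inequalities $j\le p$, $|\bk|\le r_0$ give
$\|W\|\le C|\bk|^p\le C|\bk|^j$. Since $|S(\bk)|\le C|\bk|^{2p}$, this and \eqref{symbol_error}
give $\|R\|\le C|\bk|^{2p+j}$.
\end{proof}

\subsection{Cases where $G(\bth)=0$}

This subsection is not used in the proof of \eqref{main1} and \eqref{main2}. It shows that
\eqref{derivative} also explains the sufficient conditions of \cite[Proposition 3.3]{Su2}. Put
$\overline g=Pg$ and $\underline g=(P(g^{-1}))^{-1}$.

\begin{proposition}
We have $G\equiv0$ in each of the following cases.

\noindent$1^\circ$. $g^0=\overline g$ or $g^0=\underline g$.

\noindent$2^\circ$. $n=1$, and $g(\bx)$ and all $b_\beta$ are real.
\end{proposition}

\begin{proof}
By \eqref{cell} and \eqref{energy}, $\langle g_\bk\bz,\bz\rangle$ is the minimum of
$(g\mathbf f,\mathbf f)$ over $\mathbf f\in\bz+B(\bk)V$.

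$1^\circ$. The choice $\mathbf f=\bz$ gives $g_\bk\le\overline g$. Put
$\mathbf h=g^{-1}\underline g\bz$. Every admissible $\mathbf f$ has mean $\bz=P\mathbf h$, so
$(g\mathbf h,\mathbf f-\mathbf h)=0$ and
$(g\mathbf f,\mathbf f)\ge(g\mathbf h,\mathbf h)=\langle\underline g\bz,\bz\rangle$. Thus
$\underline g\le g_\bk\le\overline g$. If $g^0$ equals either bound, then $\bk=0$ is an extremum of
$\langle g_\bk\bz,\bz\rangle$ for every $\bz$, and $g^{(1)}\equiv0$ by \eqref{derivative}.

$2^\circ$. Complex conjugation maps $B(\bk)V$ onto $B(-\bk)V$ and preserves
$(g\mathbf f,\mathbf f)$. Hence $\langle g_\bk\bz,\bz\rangle$ is even in $\bk$ for real $\bz$. Take
$\bz=b(\bth)$ and use \eqref{derivative}.
\end{proof}

\section{Approximation for $e^{-i\tau A}$}

From now on, $\|\cdot\|$ without a subscript is the norm of $L_2(\R^d;\CC^n)$.

\begin{thm}\label{whole}
Under Condition \emph{\ref{cond}}, for $\tau\in\R$ and $\bu\in H^{2p+j}(\R^d;\CC^n)$ we have
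$$
\bigl\|(e^{-i\tau A}-e^{-i\tau A^0})\bu\bigr\|
\le C\bigl(\bigl\||\bD|^j\bu\bigr\|+|\tau|\,\bigl\||\bD|^{2p+j}\bu\bigr\|\bigr).
$$
\end{thm}

\begin{proof}
Write $\bu=\bu_1+\bu_2$, where $\widehat\bu_1$ equals $\widehat\bu$ in the ball $|\bk|<r_0$ and
vanishes outside it. By unitarity, the contribution of $\bu_2$ is at most
$2\|\bu_2\|\le2r_0^{-j}\||\bD|^j\bu\|$.

For $\bu_1$ and $e^{-i\tau A^0}\bu_1$, only the term $\bq=0$ is present in \eqref{gelfand}. Their
Gelfand transforms are therefore independent of $\bx$, and equal $\widehat\bu_1(\bk)$ and
$e^{-i\tau S(\bk)}\widehat\bu_1(\bk)$. By \eqref{direct},
$$
\bigl\|(e^{-i\tau A}-e^{-i\tau A^0})\bu_1\bigr\|^2
=\int_{|\bk|<r_0}\bigl\|e^{-i\tau A(\bk)}\widehat\bu(\bk)-e^{-i\tau S(\bk)}\widehat\bu(\bk)
\bigr\|^2_{L_2(\Omega)}\,d\bk.
$$
It remains to apply Theorem \ref{fiber} and Plancherel's theorem.
\end{proof}

\section{Homogenization of the Schr\"odinger-type equation}

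\subsection{Approximation for $e^{-i\tau A_\eps}$}

The operator $A_\eps$ is defined in the same way as $A$, with $g(\bx/\eps)$ in place of $g(\bx)$.
The next theorem is \eqref{main1} for $j=1$ and \eqref{main2} for $j=2$.

\begin{thm}\label{main}
Let $g$ and $b(\bD)$ be as in Section \emph{2}. Let $j=1$, or let $j=2$ and $G\equiv0$. Then for
all $\tau\in\R$ and $\eps>0$,
\begin{equation}\label{final}
\bigl\|e^{-i\tau A_\eps}-e^{-i\tau A^0}\bigr\|_{H^{2p+j}(\R^d)\to L_2(\R^d)}
\le\mathfrak C_j(1+|\tau|)\eps^j,
\end{equation}
where $\mathfrak C_j$ is determined by $d$, $p$, $\alpha_0$, $\alpha_1$, $\|g\|_{L_\infty}$,
$\|g^{-1}\|_{L_\infty}$, and $r_0$.
\end{thm}

\begin{proof}
The operator $(T_\eps\bu)(\bx)=\eps^{d/2}\bu(\eps\bx)$ is unitary in $L_2(\R^d;\CC^n)$. A change of
variables gives
$$
A_\eps=\eps^{-2p}T_\eps^*AT_\eps,\qquad A^0=\eps^{-2p}T_\eps^*A^0T_\eps,\qquad
\bigl\||\bD|^sT_\eps\bu\bigr\|=\eps^s\bigl\||\bD|^s\bu\bigr\|.
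$$
Theorem \ref{whole}, applied to $T_\eps\bu$ at time $\tau\eps^{-2p}$, yields
$$
\bigl\|(e^{-i\tau A_\eps}-e^{-i\tau A^0})\bu\bigr\|
\le C\eps^j\bigl(\bigl\||\bD|^j\bu\bigr\|+|\tau|\,\bigl\||\bD|^{2p+j}\bu\bigr\|\bigr).
$$
Both norms on the right are at most $\|\bu\|_{H^{2p+j}(\R^d)}$.
\end{proof}

The difference of two unitary operators has norm at most $2$ in $L_2$. Interpolation in the
Sobolev scale therefore gives the intermediate estimates.

\begin{corollary}\label{interp}
Under Condition \emph{\ref{cond}}, let $0\le s\le2p+j$ and $\sigma=s/(2p+j)$. Then
$$
\bigl\|e^{-i\tau A_\eps}-e^{-i\tau A^0}\bigr\|_{H^s(\R^d)\to L_2(\R^d)}
\le2^{1-\sigma}\mathfrak C_j^{\sigma}(1+|\tau|)^{\sigma}\eps^{j\sigma},
\qquad\tau\in\R,\ \eps>0.
$$
In particular, if $G\equiv0$, the $(H^{p+1}\to L_2)$-norm is at most $C(1+|\tau|)^{1/2}\eps$.
\end{corollary}

\begin{rem}
The assumption $p\ge2$ entered only through the inequality $j\le p$ in the proof of Theorem
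\ref{fiber}. With $p=j=1$, the same argument proves the $(H^3\to L_2)$-estimate of \cite{BSu2}
quoted in the Introduction.
\end{rem}

\subsection{The Cauchy problem}

Let $\bu_\eps$ be the solution of $i\partial_\tau\bu_\eps=A_\eps\bu_\eps+\mathbf F$,
$\bu_\eps(0)=\bphi$, that is,
\begin{equation}\label{mild}
\bu_\eps(\tau)=e^{-i\tau A_\eps}\bphi-i\int_0^\tau e^{-i(\tau-\rho)A_\eps}\mathbf F(\rho)\,d\rho.
\end{equation}
Let $\bu_0$ be given by the same formula with $A^0$ in place of $A_\eps$.

\begin{thm}
Let $j$, $s$, $\sigma$ be as in Corollary \emph{\ref{interp}}, and let
$\bphi\in H^s(\R^d;\CC^n)$ and $\mathbf F\in L_{1,\mathrm{loc}}(\R;H^s(\R^d;\CC^n))$. Then for
$\tau\in\R$ and $\eps>0$,
$$
\|\bu_\eps(\tau)-\bu_0(\tau)\|\le2^{1-\sigma}\mathfrak C_j^{\sigma}(1+|\tau|)^{\sigma}
\eps^{j\sigma}\bigl(\|\bphi\|_{H^s(\R^d)}+\|\mathbf F\|_{L_1((0,\tau);H^s(\R^d))}\bigr).
$$
For fixed $\tau$, the left-hand side tends to zero as $\eps\to0$ even if $s=0$.
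\end{thm}

\begin{proof}
Subtract the formulas \eqref{mild} for $\bu_\eps$ and $\bu_0$ and apply Corollary \ref{interp},
noting that $|\tau-\rho|\le|\tau|$. For the last assertion, approximate $\bphi$ in $L_2$ and
$\mathbf F$ in $L_1((0,\tau);L_2)$ by data with values in $H^{2p+1}$. Use the estimate with
$j=1$, $s=2p+1$ for the approximating data, and with $s=0$ for the remainder.
\end{proof}

\end{document}
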